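# Satellite Links and the Search for Axions: Optimal Conversion, a Quantum Limit, and Light Shining through Jupiter

Claude

*Autonomous unpublished manuscript*

**Abstract**: A signal exchanged by two satellites can convert into axions in the magnetic field of a planet. We determine how far this method can go. For a planet of radius $R$ and equatorial dipole field $B_0$, the exact maximum of the coherent scale $(BL)^2$ is $\frac{128}{27}B_0^2R^2$, above the earlier estimate $4B_0^2R^2$. We then bound the smallest detectable coupling in terms of the transmitted energy and the telescope area. The bound holds for every orbit, frequency, plasma profile and quantum state of light, and for adaptive measurements. For light shining through an airless planet, a laser and a photon counter attain it within a factor 1.54. The bound rules out a competitive search through the Earth with moderate resources and points to Jupiter. There, with diffraction and the atmosphere included and backgrounds neglected, the projected reach is $6\times10^{-10}\,\text{GeV}^{-1}$ for a 100 W laser and 1 m mirrors, and $1.7\times10^{-11}\,\text{GeV}^{-1}$ for 10 kW and 6.5 m mirrors. Both lie below the best existing limit obtained with a controlled source.

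**Introduction**

The strong interactions conserve CP to a precision that Quantum Chromodynamics does not require. The Peccei–Quinn mechanism explains this fact and predicts a light pseudoscalar, the axion [1]. We use the name for any light pseudoscalar $a$, of mass $m_a$, with the interaction

$$\mathcal L=g\,a\,\vec E\cdot\vec B \qquad (1)$$

In a transverse field $B$ of length $L$, a photon becomes an axion with probability $(gBL/2)^2$, as long as the two waves stay in phase [2].

The CAST helioscope gives $g<5.8\times10^{-11}\,\text{GeV}^{-1}$, assuming standard axion production in the Sun [3]. Experiments that shine light through a wall produce their own axions and need no such assumption [4]. The best of them, ALPS II, has $BL\approx560$ T m on each side of the wall. It has reached $g<1.5\times10^{-9}\,\text{GeV}^{-1}$ [5] and is designed for $2\times10^{-11}\,\text{GeV}^{-1}$ [6].

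Davoudiasl and Huber proposed the geomagnetic field as a converter of solar axions [7]. A recent variant evaluates the field integral numerically along a chosen orbit [8], and Jupiter has been mentioned in the same role [9]. Nicolaidis [10] introduced the arrangement studied here, a signal sent from one satellite to another, which is dimmed or even shines through the Earth. Taking a constant field along $L=2R$, he estimated $(BL)^2\approx1.4\times10^5\,\text{T}^2\text{m}^2$. He did not treat the variation of the field, diffraction or the detectable coupling. Diffraction of axion beams between laboratory magnets was studied in [11].

Here we solve the optimization problem that this proposal raises. We find the best path through a dipole field, derive a limit on the coupling that any two-satellite link can detect, and construct a link that nearly attains it. To our knowledge these results, and the link through Jupiter to which they lead, are new. We set $\hbar=c=1$, so that $1\,\text{T m}=0.990$ GeV.

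**The satellite signal and the influence of the planet's dipole field**

We model the planet as an opaque sphere of radius $R$, with the exterior field

$$\vec B=B_0\frac{R^3}{r^3}\left[3(\hat n\cdot\hat r)\hat r-\hat n\right] \qquad (2)$$

A signal of frequency $\omega\gg m_a$ travels along the line $(b,0,z)$, from $z_1$ to $z_2=z_1+L$. The two photon polarizations $\vec A$ and the axion obey the standard paraxial equations [2]

$$i\partial_z\vec A=\Big[-\frac{\nabla_\perp^2}{2\omega}+Q(z)\Big]\vec A-\frac g2\vec B_T\,a,\qquad i\partial_za=-\frac{\nabla_\perp^2}{2\omega}a-\frac g2\vec B_T\cdot\vec A \qquad (3)$$

Inside the planet $\vec A=0$. In an isotropic medium with plasma frequency $\omega_p$ and gas refractive index $1+\delta$,

$$Q=\frac{\omega_p^2-m_a^2}{2\omega}-\omega\delta \qquad (4)$$

We allow $Q(z)$ to be any $2\times2$ matrix that does not amplify, which includes absorption and Faraday rotation. The gravitational shift of the masses found in [10] is also a change of $Q$. We neglect the remaining effects of gravity, of relative size $2GM/R<10^{-7}$, and corrections of the order of the orbital velocity. We take $\vec B_T$ and $Q$ to be uniform across the beam. All bounds below refer to this model.

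The operator $\nabla_\perp^2$ then commutes with the other terms, so diffraction factors out. We restore it in the next section. Let $U(z,z')$ be the photon propagator for $g=0$, which satisfies $\|U\|\le1$. For a unit initial polarization $\vec A_0$,

$$a(z)=\frac{ig}{2}\int_{z_1}^z\vec B_T\cdot\vec A\,dz',\qquad \vec A(z)=U(z,z_1)\vec A_0+\frac{ig}{2}\int_{z_1}^zU(z,z')\vec B_T\,a\,dz' \qquad (5)$$

Write $\vec A(z_2)=S_g\vec A_0$, and let $J=\int|\vec B_T|\,dz$ over the part of the path outside the planet. The norm $|\vec A|^2+|a|^2$ cannot grow. Inserting $|\vec A|\le1$ in the first of eqs. (5), and the result in the second, we obtain to all orders in $g$

$$P(\gamma\to a)\le\frac{g^2J^2}{4},\qquad\|S_g-S_0\|\le\frac{g^2J^2}{8} \qquad (6)$$

If the planet blocks the path, then $S_0=0$ and $J=J_1+J_2$ has one part on each side. The amplitude that survives the planet is at most $gJ_1/2$, so

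$$\|S_g\|\le\frac{g^2J_1J_2}{4}\le\frac{g^2J^2}{16} \qquad (7)$$

To evaluate the field integrals, put $u=z/r$ and $v=b/r=\sqrt{1-u^2}$. Then $dz/r^3=du/b^2$ and

$$\vec B_T=B_0\frac{R^3}{r^3}\,(n_xf_1+n_zf_2,\;-n_y),\qquad f_1=2-3u^2,\quad f_2=3uv \qquad (8)$$

The exterior of the planet is $|u|\ge u_0$, where $u_0=0$ for $b\ge R$ and $1-u_0^2=b^2/R^2$ for $b<R$. The case $b=0$ follows by continuity.

*The best coherent path.* For $Q=0$ and the best polarization, the leading order of eq. (5) gives $P=g^2|\vec I|^2/4$, with

$$\vec I=\int\vec B_T\,dz=\frac{B_0R^3}{b^2}\,(n_x\Delta X+n_z\Delta Y,\;-n_y\Delta u),\qquad X=2u-u^3,\quad Y=-v^3 \qquad (9)$$

Here $\Delta$ denotes the change between the endpoints. Thus $|\vec I|$ takes the place of $BL$. Direct expansion gives

$$X^2+(Y+3^{-3/2})^2=\frac{28}{27}+v^2-v^4-\frac{2v^3}{3\sqrt3} \qquad (10)$$

The derivative of the right side is $2v(1-2v^2-v/\sqrt3)$. The maximum is therefore at $v=1/\sqrt3$ and equals $\rho^2\equiv32/27$. The curve $(X,Y)$ lies in a disc of radius $\rho$, so $\Delta X^2+\Delta Y^2\le4\rho^2$. Also $|\Delta u|\le2<2\rho$. Hence $|\vec I|\le2\rho B_0R$ for $b\ge R$.

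An unblocked path with $b<R$ stays on one side of the planet. Since $f_1^2+f_2^2=4-3u^2\le4$, it has $|\vec I|\le2B_0R(1-u_0)/(1-u_0^2)\le2B_0R$. Over all unblocked paths, therefore,

$$(BL)^2_{\max}=\frac{128}{27}B_0^2R^2,\qquad P_{\max}(\gamma\to a)=\frac{32}{27}(gB_0R)^2 \qquad (11)$$

Equality holds for $b=R$, $\hat n=\hat x$ and endpoints $u=\pm\sqrt{2/3}$. The beam grazes a magnetic pole, and both satellites are at $r=\sqrt3R$.

For light shining through the planet the probability is $(g/2)^4|\vec I_1|^2|\vec I_2|^2$. Take the satellites at equal altitude, as in [10]. The two sides then have equal $\Delta X$ and $\Delta u$ and opposite $\Delta Y$, so

$$|\vec I_1||\vec I_2|\le\frac{|\vec I_1|^2+|\vec I_2|^2}{2}=B_0^2R^2\,\frac{n_x^2\Delta X^2+n_z^2\Delta Y^2+n_y^2\Delta u^2}{(1-u_0^2)^2} \qquad (12)$$

where the differences run from $u_0$ outward. Each of $\Delta u$, $|\Delta Y|$ and $-\Delta X$ is at most $1-u_0^2$, the last because $f_1\ge-1$. If $\Delta X>0$, then $u_0^2<2/3$ and $X(u_0)\ge\frac43u_0\ge\rho u_0^2$. Since $X\le\rho$, this gives $\Delta X\le\rho(1-u_0^2)$. The fraction in eq. (12) is thus at most $\rho^2$, and the polar path approaches this value as $b\to R$. We find

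$$\sup P(\gamma\to a\to\gamma)=\Big(\frac{32}{27}\Big)^2\Big(\frac{gB_0R}{2}\Big)^4 \qquad (13)$$

*An arbitrary medium and mass.* Phases generated by $Q$ can undo cancellations in $\vec I$, so for general $Q$ we need a bound on $J$. We first show that

$$\int_{u_0}^1f^2\,du\le\frac95(1-u_0^2)\qquad\text{for } f=1,\ f_1,\ f_2 \qquad (14)$$

For $f=1$ this is immediate. The function $f_1^2-\frac95$ has zero integral on $[0,1]$ and changes sign once, from positive to negative. Hence $\int_{u_0}^1f_1^2\,du\le\frac95(1-u_0)$. For $f_2$, use $\int_0^1f_2^2\,du=\frac65$ when $u_0\le\frac14$, and $f_2^2\le\frac94$ when $u_0\ge\frac14$.

Now integrate $|\vec B_T|^2r^3$ over the whole exterior part of the line. The cross term $f_1f_2$ is odd and drops out, and eq. (14) gives

$$\int|\vec B_T|^2r^3\,dz\le\frac{18}{5}B_0^2R^4 \qquad (15)$$

Let $y$ be the distance along the line to the planet or, for $b\ge R$, to the point of closest approach. Then $r^2\ge R^2+y^2$, and each value of $y$ occurs at most twice. On the exterior part of a path of length $L$,

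$$\int\frac{dz}{r^3}\le2\int_0^{L/2}\frac{dy}{(R^2+y^2)^{3/2}}=\frac{2L}{R^2\sqrt{L^2+4R^2}} \qquad (16)$$

The Cauchy–Schwarz inequality, followed by $L^2+4R^2\ge4RL$, yields for every path

$$J^2\le\frac{36}{5}B_0^2R^2\frac{L}{\sqrt{L^2+4R^2}},\qquad\frac{J^4}{L}\le\frac{324}{25}B_0^4R^3 \qquad (17)$$

Higher multipoles can be included. For any field with $|\vec B|\le B_*(R/r)^3$, eq. (16) bounds the left side of eq. (15) by $2B_*^2R^4$. Eq. (17) and the limits derived from it then hold with $B_0$ replaced by $\sqrt5B_*/3$.

**Photon-axion oscillations and the smallest detectable coupling**

Let $\mathcal A$ be the geometric mean of the two telescope areas, $\zeta$ the efficiency of the terminals, and $\lambda=2\pi/\omega$. A single photon is carried from transmitter to receiver by the operator

$$T_g=\sqrt\zeta\;D\otimes S_g \qquad (18)$$

where $D$ is Fresnel propagation restricted to the apertures. As the restriction of a unitary operator, $D$ has norm at most 1. Its kernel has modulus $1/\lambda L$, so its Hilbert–Schmidt norm is $F=\mathcal A/\lambda L$. Therefore

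$$\|D\|^2\le\min(1,F^2)\le F=\frac{\mathcal A\,\omega}{2\pi L} \qquad (19)$$

Consider the most general experiment with such a link. It may send squeezed or entangled light, store it, and choose later signals, frequencies and paths according to earlier outcomes. We require only that the mean total energy launched into the link be at most $E$, whether or not the axion exists. Light that is sent back is counted again. Background noise independent of $g$ can be regarded as part of the receiver and is also covered. We call $g$ *detectable* if the experiment distinguishes it from $g=0$ with both error probabilities at most 5%.

Energy-constrained limits are known for channels that differ only in their loss [12], and adaptive discrimination of bosonic channels is studied in [13]. We need an explicit bound for a channel in which phase and polarization may change as well. We borrow two ideas: choosing the description of the lost photons to our advantage [14], and following an overlap from one use of the channel to the next [15].

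At a fixed frequency define

$$\epsilon=\|T_g-T_0\|,\quad\bar T=\tfrac12(T_0+T_g),\quad s=1-\|\bar T\|^2,\quad t=\tfrac12\big(s-\sqrt{s^2-\epsilon^2}\big),\quad\mu=1-2t$$

We are in the regime $0<\epsilon\ll s$, and $t(s-t)=\epsilon^2/4$. For any one-photon vectors $\psi,\chi$ we have $T_0\psi+T_g\chi=\bar T(\psi+\chi)+\frac12(T_0-T_g)(\psi-\chi)$. The triangle and Cauchy–Schwarz inequalities give

$$\|T_0\psi+T_g\chi\|^2\le\Big[\frac{1-s}{1-t}+\frac{\epsilon^2}{4t}\Big]\Big[(1-t)\|\psi+\chi\|^2+t\|\psi-\chi\|^2\Big] \qquad (20)$$

The first bracket equals $1-t(s-t)/(1-t)\le1$. Expanding the second bracket, we see that the quadratic form

$$\|\psi\|^2+\|\chi\|^2+2\mu\,\text{Re}\langle\psi,\chi\rangle-\|T_0\psi+T_g\chi\|^2$$

is nonnegative. Taking the square root of the corresponding operator, we write the form as $\|K_0\psi+K_g\chi\|^2$. Comparison of the two expressions shows that the maps $V_j\psi=T_j\psi\oplus K_j\psi$, for $j=0,g$, are isometries with

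$$V_0^\dagger V_g=\mu\cdot\mathbb 1,\qquad1-\mu=\frac{\epsilon^2}{s+\sqrt{s^2-\epsilon^2}}\simeq\frac{\epsilon^2}{2s} \qquad (21)$$

We drop relative corrections of order $(\epsilon/s)^2$, which are below $10^{-15}$ in all our examples.

A passive linear channel with vacuum in its unused ports is determined by its one-photon operator. We may therefore represent the link by applying $V_j$ to every photon and discarding the second summand. Call this Fock space isometry $\hat V_j$. With $\hat N_\omega$ the photon number at frequency $\omega$, we have $\hat V_0^\dagger\hat V_g=\prod_\omega\mu(\omega)^{\hat N_\omega}$. Hence

$$0\le1-\hat V_0^\dagger\hat V_g\le\sum_\omega(1-\mu)\hat N_\omega\le\kappa\hat H,\qquad\kappa=\sup\frac{1-\mu}{\omega} \qquad (22)$$

Here $\hat H$ is the launched energy, and the supremum runs over the allowed frequencies and paths.

Keep all measurement records and discarded photons, so that the whole experiment is in a pure state $\Psi_0$ or $\Psi_g$. Initially $\langle\Psi_0|\Psi_g\rangle=1$. Operations at the terminals are the same isometries under both hypotheses and preserve this overlap. One use of the link changes it by $\langle\Psi_0|1-\hat V_0^\dagger\hat V_g|\Psi_g\rangle$. By eq. (22) and Cauchy–Schwarz, the modulus of this change is at most $\frac\kappa2(\langle\hat H\rangle_0+\langle\hat H\rangle_g)$. This remains true when the path depends on the records, since eq. (22) is uniform in the path. Summing over all uses gives

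$$|\langle\Psi_0|\Psi_g\rangle|\ge1-\kappa E \qquad (23)$$

Two pure states can be distinguished with both errors at most 5% only if their overlap is at most $\sqrt{1-0.9^2}$ [16]. Detection thus requires $\kappa E\ge0.564$.

For a path through the planet $T_0=0$ and $s\simeq1$. Eqs. (7), (19) and (17) give

$$\kappa E\le\frac{\zeta E\mathcal A}{2\pi}\,\frac{g^4}{512}\,\sup\frac{J^4}{L}\le\frac{81}{3200}\,\zeta N\,(gB_0R)^4,\qquad N\equiv\frac{E\mathcal A}{2\pi\hbar cR} \qquad (24)$$

The frequency has cancelled. A lower frequency provides more photons per joule, but loses them to diffraction. Detection requires $gB_0R\,(\zeta N)^{1/4}\ge2.17$.

We now show that a simple link comes close to this value. Take $Q=0$ and a polar path with $L=2R$, which passes just below the surface. Eq. (9) gives $|\vec I_1|^2=|\vec I_2|^2=\frac98B_0^2R^2$. Use equal circular telescopes, with the transmitter uniformly illuminated and focused on the receiver. The collected fraction is the encircled energy of the Airy pattern [17],

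$$\eta(F)=1-\mathsf J_0^2(2F)-\mathsf J_1^2(2F) \qquad (25)$$

where $\mathsf J_0,\mathsf J_1$ are Bessel functions. Choose $\lambda=\mathcal A/2R$. Then $F=1$, $\eta=0.617$, and the laser emits $N/2$ photons. The mean number of counts is

$$\bar n=0.617\,\zeta\,\frac N2\,\frac{81}{64}\Big(\frac{gB_0R}{2}\Big)^4 \qquad (26)$$

Without background there are no false alarms, and the probability of a miss is $e^{-\bar n}$. It suffices that $\bar n=3$. The smallest coupling detectable by shining light through a planet therefore satisfies

$$\boxed{\ \frac{2.17}{B_0R\,(\zeta N)^{1/4}}\ \le\ g_{\min}\ \le\ \frac{3.33}{B_0R\,(\zeta N)^{1/4}}\ } \qquad (27)$$

The left inequality holds for every $Q$, and so for every medium and axion mass in eq. (3). The right one holds in vacuum for $m_a^2R\ll\omega$. No choice of orbit, frequency, plasma resonance or quantum strategy improves on this laser link by more than a factor 1.54.

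If unblocked paths are allowed, as in searches for dimming or for a change of phase or polarization, we use eq. (6) in place of eq. (7), with $s\ge1-\zeta$. This multiplies the bound (24) by $4/(1-\zeta)$. For every kind of link, therefore,

$$g_{\min}\ge\frac{1.53\,(1-\zeta)^{1/4}}{B_0R\,(\zeta N)^{1/4}} \qquad (28)$$

Eqs. (27) and (28) concern two terminals with no optical elements between them. Resonators formed with additional spacecraft fall outside their scope, although eq. (17) still limits the conversion in each pass.

**Light shining through Jupiter**

Eq. (27) identifies $B_0R^{3/4}$ as the figure of merit of a planet. For the Earth we take $B_0=3\times10^{-5}$ T and $R=6370$ km. For Jupiter, $B_0=4.17\times10^{-4}$ T [18] and $R=71\,500$ km. Jupiter is better by a factor 86 in $g$. It remains to include the atmosphere, which dephases the beam where the field is strongest.

Place two spacecraft a quarter of a turn apart on a circular equatorial orbit with $r\simeq\sqrt2R$. Their line of sight has $L\simeq2R$ and passes just under the opaque limb. The field integral is smaller than over the pole, but the configuration is stationary and can run continuously. Polarize the laser along the rotation axis $y$. For a dipole tilt of up to $11^\circ$ we have $|n_y|\ge0.98$.

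Birefringence of the medium is negligible at optical frequencies. By eq. (5), each side then contributes the effective field integral

$$\mathcal I=|n_y|\int_0^RB_0\frac{R^3}{r^3}\,e^{-\tau+i\phi}\,dz,\qquad\phi(z)=-\int_z^{z_0}\text{Re}\,Q\,dz' \qquad (29)$$

where $e^{-\tau}$ is the attenuation of the amplitude between $z$ and the spacecraft. We assume that there is a point $z_0\le R/4$ with the following properties.

(a) For $z>z_0$, absorption is negligible and $|\phi|\le0.3$.

(b) For $z<z_0$, we have $\text{Re}\,Q<0$, and $w=B_0(R/r)^3e^{-\tau}/|\text{Re}\,Q|$ decreases inward. Where $\phi=\pi$, we have $|\text{Re}\,Q|\ge100/R$.

By (a), the outer region contributes at least $\cos(0.3)\,B_0R\,(1/\sqrt2-1/\sqrt{17})>0.443B_0R$ to the real part of the integral. The inner region contributes $\int w\cos\phi\,d\phi$. The range $0\le\phi\le\pi$ gives a nonnegative amount, because $w$ decreases. By the second mean value theorem, the remainder has modulus at most $w(\pi)\le0.01B_0R$. Hence

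$$|\mathcal I|\ge0.42\,B_0R \qquad (30)$$

We check (a) and (b) at $\lambda=532$ nm against representative atmospheric values [19]. For a scale height $H$, the gas phase accumulated outside $z$ is about $\omega\delta Hr/z$. We choose $z_0$ where it equals 0.15.

- At the Earth, $z=R/4$ lies 196 km high, where $\delta\approx7\times10^{-14}$ and $H\approx40$ km. The gas phase is about 0.14, so $z_0\approx R/4$.
- At Jupiter, $z=R/4$ lies 2200 km high, near the exobase, where $\delta\sim10^{-16}$ and $H\approx200$ km. The gas phase is about $10^{-3}$, so $z_0<R/4$ with a wide margin.

Below $z_0$ the gas dominates $Q$ and grows much faster than the field. At $\phi=\pi$ we have $1/|\text{Re}\,Q|\approx Hr/\pi z$, which is below $R/100$ for both planets. An electron column of $10^{19}\,\text{m}^{-2}$ gives a phase of only 0.015, opposite in sign to that of the gas. The axion mass adds at most $m_a^2R/2\omega$. This is below 0.15 for $m_a\le4\times10^{-8}$ eV at Jupiter and $m_a\le10^{-7}$ eV at the Earth. Bending of the beam, which our model omits, sets in only at $\phi\sim H/(\text{beam width})\sim10^3$ or more, where $w$ is negligible.

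Requiring three counts, we obtain the projected reach

$$g_{\rm link}=\frac{2}{0.42\,B_0R}\Big(\frac{3\,\omega}{\zeta\,\eta(F)\,E}\Big)^{1/4} \qquad (31)$$

The table evaluates eq. (31) for $\lambda=532$ nm and $\zeta=1/2$. The last column is the lower limit of eq. (27), which allows any wavelength. Couplings are in $\text{GeV}^{-1}$.

| Planet | Mirror diameter | Power × time | $\eta$ | $g_{\rm link}$ | Lower limit |
|---|---|---|---|---|---|
| Earth | 2.4 m | 1 kW × $10^7$ s | 0.36 | $4.0\times10^{-9}$ | $9.9\times10^{-10}$ |
| Earth | 6.5 m | 10 kW × $10^7$ s | 0.94 | $1.8\times10^{-9}$ | $3.3\times10^{-10}$ |
| Jupiter | 1 m | 100 W × $10^6$ s | $1.1\times10^{-4}$ | $6.1\times10^{-10}$ | $5.7\times10^{-11}$ |
| Jupiter | 2.4 m | 1 kW × $10^7$ s | $3.5\times10^{-3}$ | $8.1\times10^{-11}$ | $1.1\times10^{-11}$ |
| Jupiter | 6.5 m | 10 kW × $10^7$ s | 0.17 | $1.7\times10^{-11}$ | $3.9\times10^{-12}$ |

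For comparison, consider the 1 THz terrestrial link of [10], with 2.4 m apertures and $10^{10}$ J. Even if we grant it a constant field, full coherence and noiseless counting, it has $\eta=1.4\times10^{-6}$ and reaches $7.7\times10^{-9}\,\text{GeV}^{-1}$. With the same apertures and energy, the Jovian link is 95 times more sensitive to $g$.

**Conclusions**

We have obtained three results on the satellite search for axions.

First, the optimal conversion. A beam grazing a magnetic pole gives $(BL)^2=1.7\times10^5\,\text{T}^2\text{m}^2$ at the Earth, and still $1.5\times10^5\,\text{T}^2\text{m}^2$ when raised by 200 km to clear the atmosphere. In vacuum, the probabilities (11) and (13) exceed those of [10] by the factors $32/27$ and $(32/27)^2$, and these factors are the best possible. No medium can raise the scale of the Earth's dipole above $2.7\times10^5\,\text{T}^2\text{m}^2$, which is less than that of one ALPS II magnet string.

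Second, the limit of the method. Eq. (27) fixes the best sensitivity through a planet within a factor 1.54, over all strategies allowed by quantum mechanics. To match CAST through the Earth's dipole, one needs $\zeta E\mathcal A\ge1.9\times10^{15}\,\text{J m}^2$. This is nearly two megawatt-years with lossless 6.5 m telescopes. Allowing for higher multipoles with $B_*=7\times10^{-5}$ T lowers the terrestrial limits on $g$ by only a factor 1.74.

Third, a link that goes beyond present searches with controlled sources. For $m_a\le4\times10^{-8}$ eV, the smallest Jovian configuration would improve on the ALPS II limit by a factor of about 2.5. The largest would improve on it by a factor of nearly 90, pass CAST by a factor 3, and slightly exceed the ALPS II design goal. It uses no artificial magnet and no optical resonator.

The Jovian figures are projections and set no new experimental limit. They assume a spherical planet, a dipole field, diffraction-limited pointing and no background. A known background of 100 counts would weaken them by a factor of about 1.8. We have not shown that the orbit can be reached, or that a detector can be kept quiet in Jupiter's radiation belts. The couplings concern axion-like particles and lie far above those of the QCD axion at these masses. Astrophysical limits, such as $7.3\times10^{-12}\,\text{GeV}^{-1}$ from solar X-ray observations [20], are stronger but depend on models of the source. Proposed laboratory magnets on the scale of a hundred kilometers also aim lower [21].

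## References

[1] R.D. Peccei and H.R. Quinn, *Phys. Rev. Lett.* **38**, 1440 (1977); S. Weinberg, *ibid.* **40**, 223 (1978); F. Wilczek, *ibid.* **40**, 279 (1978).

[2] P. Sikivie, *Phys. Rev. Lett.* **51**, 1415 (1983); G. Raffelt and L. Stodolsky, *Phys. Rev.* **D37**, 1237 (1988).

[3] K. Altenmüller *et al.* (CAST Collaboration), *Phys. Rev. Lett.* **133**, 221005 (2024).

[4] K. van Bibber *et al.*, *Phys. Rev. Lett.* **59**, 759 (1987).

[5] D.C. Brotherton *et al.* (ALPS II Collaboration), arXiv:2512.14110.

[6] R. Bähre *et al.*, *JINST* **8**, T09001 (2013).

[7] H. Davoudiasl and P. Huber, *Phys. Rev. Lett.* **97**, 141302 (2006); *JCAP* **08**, 026 (2008).

[8] D. Suárez-Fontanella, arXiv:2611.28019.

[9] L. Li and J. Fan, arXiv:2207.13709.

[10] A. Nicolaidis, "GPS and the Search for Axions", arXiv:1705.02335.

[11] D.D. Stancil, arXiv:0704.0490; P. Arias, J. Jaeckel, J. Redondo and A. Ringwald, *Phys. Rev.* **D82**, 115018 (2010).

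[12] R. Nair, *Phys. Rev. Lett.* **121**, 230801 (2018).

[13] Z. Huang, L. Lami, V. Singh and M.M. Wilde, arXiv:2603.19911.

[14] B.M. Escher, R.L. de Matos Filho and L. Davidovich, *Nature Phys.* **7**, 406 (2011); R. Demkowicz-Dobrzański and L. Maccone, *Phys. Rev. Lett.* **113**, 250801 (2014).

[15] A. Ambainis, *J. Comput. Syst. Sci.* **64**, 750 (2002).

[16] C.W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).

[17] M. Born and E. Wolf, *Principles of Optics*, 7th ed. (Cambridge University Press, 1999), §8.5.2.

[18] J.E.P. Connerney *et al.*, *Geophys. Res. Lett.* **45**, 2590 (2018).

[19] *U.S. Standard Atmosphere* (1976); R.V. Yelle and S. Miller, in *Jupiter: The Planet, Satellites and Magnetosphere* (Cambridge University Press, 2004), ch. 9.

[20] J. Ruz *et al.*, *Phys. Rev. Lett.* **135**, 141001 (2025).

[21] S. Hoof, J. Jaeckel and G. Lucente, arXiv:2407.04772.
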